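# A short proof of quasi-invariance for the periodic Benjamin–Ono–BBM equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forlano proved that the Gaussian measures $\mu_s$, $s>1/2$, are quasi-invariant under the periodic Benjamin–Ono–BBM flow, with transported densities in $L^p$, $p>1$, on balls of the energy space. We give a short elementary proof of the full theorem. The main observation is that the time derivative of the $H^{s+1/2}$ norm squared is a martingale in the frequency, and that the conserved energy controls its conditional variances. One application of Jensen's inequality then bounds the density for all times.

## 1. Introduction

Consider real, mean-zero solutions on $\mathbb T=\mathbb R/2\pi\mathbb Z$ of $\partial_tu+|D_x|\partial_tu+\partial_xu+\partial_x(u^2)=0$, that is,

$$\partial_t u=J(u+u^2),\qquad J=-(1+|D_x|)^{-1}\partial_x. \tag{1}$$

Write $u=\sum_{n\ne0}u_ne^{inx}$, with $u_{-n}=\bar u_n$. Let $H_0^\sigma$ be the space of such functions with $\|u\|_{H^\sigma}^2=\sum_{n\neq0}|n|^{2\sigma}|u_n|^2<\infty$. For $\sigma>1/2$, every datum in $H_0^\sigma$ gives a unique solution of (1) in $C(\mathbb R;H^\sigma_0)$ [M, ASB]. This defines the flow $\Phi_t$, and it is the only non-textbook result we use.

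The energy and its balls are

$$E(u)^2=4\pi\sum_{n\ge1}(1+n)|u_n|^2,\qquad B_R=\{u:E(u)\le R\}.$$

Let $\mu_s$ be the measure under which the variables

$$g_n:=n^{s+1/2}u_n,\qquad n\ge1,$$

are independent standard complex Gaussians, with density $\pi^{-1}e^{-|z|^2}$. It is carried by $H_0^\sigma$ for every $\sigma<s$. Put $d\mu_{s,R}=\mathbf 1_{B_R}\,d\mu_s$.

**Theorem.** *Let $s>1/2$. For every $t\in\mathbb R$, the measures $(\Phi_t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous. Moreover, for $t\ne0$ and $R>0$ set*

$$c=(s+1)2^{s+3},\qquad p=\frac1{1-e^{-3cR|t|}},\qquad K=\Big(1+\frac{8\zeta(2s)}{R^2}\Big)^{1/2},$$

*where $\zeta(2s)=\sum_{k\ge1}k^{-2s}$. Then $(\Phi_t)_*\mu_{s,R}$ has a density $f_{t,R}$ with respect to $\mu_{s,R}$, and*

$$\int f_{t,R}^{\,p}\,d\mu_{s,R}\le K .$$

Since $p>1$ and $p\to1$ as $|t|\to\infty$, this contains Theorem 1.1 of Forlano [F].

### Previous results

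Tzvetkov [T] introduced the method of studying quasi-invariance through the time derivative $Q$ of a squared Sobolev norm along a truncated flow. Genovese, Lucà and Tzvetkov [GLT] proved quasi-invariance for (1), with an $L^p$ bound, when $s>1$. Forlano [F] extended this to $s>1/2$. His is the only proof of the full statement that I know. It has two main parts.

- Exponential integrability of $Q$ on $B_R$ [F, Lemma 3.3 and Section 4]. This uses a variational formula of Boué–Dupuis type, Littlewood–Paley decompositions, Wick's formula, the fractional Leibniz rule, and more than a dozen cases. It treats $1/2<s\le1$, and the remaining range comes from [GLT].
- A short-time density bound following Coe and Tolomeo [CT], and then an iteration with decreasing exponents following Forlano and Tolomeo [FT]. See [F, Lemma 3.4 and Proposition 3.5].

### What is new

Lemma 1 below replaces the first part. We order the terms of $Q$ by their highest frequency and integrate out one Gaussian at a time. This needs none of the tools just listed and covers all $s>1/2$ at once.

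Lemma 2 replaces the second part by a single use of Jensen's inequality, with an exponential weight in time. There is no short-time step and no iteration. As a by-product, the constants are explicit and the bound $K$ does not depend on $t$.

Several ingredients are known. The truncation and symmetrisation in Section 2 are as in [T, GLT, F]. Combining an exponential martingale with Cauchy–Schwarz is the classical device that relates the criteria of Novikov and Kazamaki. Jensen's inequality in time, with the uniform weight, goes back to Cruzeiro [C] and is used in [AF, CT]. Exponents of the form $(1-e^{-Ct})^{-1}$ appear for finite-dimensional flows in [CJMO], and similar ones appear in [F].

## 2. The truncated equation

Let $P_N$ be the sharp projection onto the frequencies $0<|n|\le N$. Identify its range with $\mathbb C^N$ through $(u_1,\dots,u_N)$, and let $B=B_R\cap\mathbb C^N$. On $\mathbb C^N$, the equation $\partial_tu=P_NJ(u+u^2)$ reads

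$$\dot u_n=-\frac{in}{1+n}\Big(u_n+\sum_{k=1}^{n-1}u_ku_{n-k}+2\sum_{k=1}^{N-n}\bar u_ku_{n+k}\Big). \tag{2}$$

For real numbers $a_n$, put $w_n=na_n/(1+n)$. Then

$$\frac d{dt}\sum_{n=1}^Na_n|u_n|^2=2\operatorname{Im}\sum_{n=2}^N\sum_{k=1}^{n-1}(w_n-w_{n-k}-w_k)\,u_ku_{n-k}\bar u_n. \tag{3}$$

To see this, insert (2) into $2\operatorname{Re}\sum a_n\bar u_n\dot u_n$. The linear term drops out, and the first sum in (2) gives the coefficient $w_n$. The second sum gives $-2w_{n-k}$ after conjugating and renaming $n+k$ as $n$. Now symmetrise under $k\leftrightarrow n-k$.

For $a_n=1+n$ we have $w_n=n$, so (3) shows that $E$ is conserved. Hence (2) has a global flow $\Phi^N_t$. The two sums in (2) do not contain $u_n$, although the second may contain $\bar u_n$. So the divergence $2\operatorname{Re}\sum_n\partial\dot u_n/\partial u_n$ vanishes. By Liouville's theorem, **each $\Phi_t^N$ preserves Lebesgue measure and maps $B$ onto itself.**

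The measure $\mu^N=(P_N)_*\mu_s$ is a constant multiple of $e^{-G(u)}du$, where $G(u)=\sum_{n=1}^Nn^{2s+1}|u_n|^2$. We write $\mathbb E$ for integration against $\mu^N$. Define

$$Q(u)=\frac d{dt}G(\Phi^N_tu)\Big|_{t=0}.$$

This is given by (3) with $w_n=w(n)$, where $w(x)=x^{2s+2}/(1+x)$. Grouping the terms $k$ and $n-k$ gives

$$Q=2\operatorname{Im}\sum_{n=2}^NA_n\bar g_n,\qquad A_n=\sum_{1\le k\le n/2}b_{n,k}\,u_k\,g_{n-k}, \tag{4}$$

where

$$b_{n,k}=(2-\mathbf 1_{k=n/2})\,\frac{w(n)-w(n-k)-w(k)}{(n(n-k))^{s+1/2}}.$$

Since $w(0)=0$ and $0\le w'(x)\le(2s+2)x^{2s}$, both $w(n)-w(n-k)$ and $w(k)$ lie in $[0,(2s+2)kn^{2s}]$. Together with $n-k\ge n/2$, this gives $|b_{n,k}|\le ck/n$.

Now set

$$v_n=\sum_{1\le k\le n/2}b_{n,k}^2|u_k|^2 .$$

Because $\sum_{n\ge2k}n^{-2}\le1/k$, we have $\sum_nv_n\le c^2\sum_{k\ge1}k|u_k|^2$. Therefore

$$\sum_{n=2}^Nv_n\le c^2R^2\ \text{ on }B,\qquad\quad \sum_{n=2}^N\mathbb E\,v_n\le c^2\zeta(2s). \tag{5}$$

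## 3. Exponential integrability

**Lemma 1.** *If $|\lambda|\le 1/(3cR)$, then $\int_Be^{\lambda Q}\,d\mu^N\le K$ for every $N$.*

*Proof.* For a standard complex Gaussian $g$ and $a\in\mathbb C$,

$$\mathbb E\,e^{2\operatorname{Im}(a\bar g)-|a|^2}=1,\qquad \mathbb E\,e^{|g|^2/2}=2,\qquad \mathbb E\big[|g|^2e^{|g|^2/2}\big]=4. \tag{6}$$

Indeed, $\operatorname{Im}(a\bar g)$ is centred normal with variance $|a|^2/2$, and $|g|^2$ is exponential with mean $1$.

*Step 1: the highest frequency.* Let $S=\sum_{n=2}^N|A_n|^2$. Each $A_n$ depends only on $g_1,\dots,g_{n-1}$. Integrate out $g_N,g_{N-1},\dots,g_2$ in that order, using (4) and the first identity in (6) with $a=2\lambda A_n$. This gives

$$\mathbb E\,e^{2\lambda Q-4\lambda^2S}=1 .$$

Writing $e^{\lambda Q}=e^{\lambda Q-2\lambda^2S}e^{2\lambda^2S}$ and applying Cauchy–Schwarz, we obtain

$$\big(\mathbb E[\mathbf 1_Be^{\lambda Q}]\big)^2\le\mathbb E\big[\mathbf 1_Be^{4\lambda^2S}\big]. \tag{7}$$

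*Step 2: the middle frequency.* Fix $n\ge2$ and let $m=\lfloor n/2\rfloor$. For $k<n/2$ we have $k\le m<n-k$. So, conditionally on $g_1,\dots,g_m$, these terms of $A_n$ form a linear combination of independent standard complex Gaussians. Hence

$$\sum_{k<n/2}b_{n,k}u_kg_{n-k}=\Big(\sum_{k<n/2}b_{n,k}^2|u_k|^2\Big)^{1/2}Z_n,$$

where $Z_n$ is a standard complex Gaussian independent of $g_1,\dots,g_m$. (Where the square root vanishes, take $Z_n=g_n$.)

The only other term of $A_n$ is $b_{n,m}u_mg_m$, present when $n$ is even. By Cauchy–Schwarz in $\mathbb C^2$,

$$|A_n|^2\le v_nX_n,\qquad X_n:=|Z_n|^2+|g_m|^2 .$$

By independence and (6), $\mathbb E[|u_k|^2e^{X_n/2}]$ equals $4\,\mathbb E|u_k|^2$ for $k<m$, and $8\,\mathbb E|u_k|^2$ for $k=m$. Thus

$$\mathbb E\big[v_ne^{X_n/2}\big]\le8\,\mathbb E\,v_n. \tag{8}$$

*Step 3: the lowest frequency.* By (5), the weights $\alpha_n=v_n/(cR)^2$ have sum at most $1$ on $B$. Also $4\lambda^2c^2R^2\le 4/9<1/2$. Apply convexity of the exponential, placing the leftover weight at $0$. Pointwise on $B$,

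$$e^{4\lambda^2S}\le\exp\Big(\sum_n\alpha_n\frac{X_n}2\Big)\le1+\sum_n\alpha_ne^{X_n/2}.$$

By (8) and (5), the right side has expectation at most $1+8\zeta(2s)/R^2=K^2$. No independence between different $X_n$ is needed here. The lemma now follows from (7). ∎

## 4. The density bound for all times

Since $\Phi^N_t$ preserves Lebesgue measure, $(\Phi_t^N)_*\mu^N=f^N_t\mu^N$ with

$$f_t^N=\exp\big(G-G\circ\Phi^N_{-t}\big).$$

**Lemma 2.** *Let $t$ and $\lambda$ be nonzero and of the same sign, and let $p=(1-e^{-t/\lambda})^{-1}$. Then*

$$\int_B(f_t^N)^p\,d\mu^N\le\int_Be^{\lambda Q}\,d\mu^N .$$

*Proof.* Let $I$ be the interval with endpoints $0$ and $t$. By the choice of $p$, the measure $d\nu(\tau)=p|\lambda|^{-1}e^{-\tau/\lambda}\,d\tau$ is a probability measure on $I$, and $pe^{-t/\lambda}=p-1$.

Fix $u\in B$ and put $h(\tau)=G(\Phi^N_\tau u)$, so that $h'(\tau)=Q(\Phi_\tau^Nu)$. Then

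$$(p-1)h(t)-p\,h(0)=p\int_0^t\frac d{d\tau}\big(e^{-\tau/\lambda}h(\tau)\big)\,d\tau=\int_I(\lambda h'-h)\,d\nu .$$

The left side is the logarithm of $(f^N_t)^pe^{-G}$ at the point $\Phi^N_tu$. Jensen's inequality therefore gives

$$\big((f_t^N)^pe^{-G}\big)(\Phi^N_tu)\le\int_I\big(e^{\lambda Q}e^{-G}\big)(\Phi^N_\tau u)\,d\nu(\tau).$$

Integrate over $u\in B$ against Lebesgue measure. Every $\Phi^N_\tau$ is a volume-preserving bijection of $B$, so we obtain $\int_B(f^N_t)^pe^{-G}du\le\int_Be^{\lambda Q}e^{-G}du$. ∎

## 5. Proof of the theorem

The case $t=0$ is trivial. Fix $t\ne0$, $R>0$ and $\sigma\in(\frac12,s)$. Lemmas 1 and 2 with $\lambda=\operatorname{sgn}(t)/(3cR)$ give $\int_B(f^N_t)^pd\mu^N\le K$, where $p$ is the exponent in the theorem. Let $q=p/(p-1)$. By the invariance of $B$ and Hölder's inequality, every bounded continuous $F:H_0^\sigma\to\mathbb R$ satisfies

$$\Big|\int_BF\circ\Phi^N_t\,d\mu^N\Big|=\Big|\int_BFf^N_t\,d\mu^N\Big|\le K^{1/p}\Big(\int_B|F|^q\,d\mu^N\Big)^{1/q}. \tag{9}$$

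To let $N\to\infty$, we check the standard fact that

$$\Phi_t^NP_Nu\to\Phi_tu\quad\text{in }H^\sigma_0,\qquad\text{for every }u\in H_0^\sigma. \tag{10}$$

Put $U(\tau)=\Phi_\tau u$ and $D(\tau)=U(\tau)-\Phi_\tau^NP_Nu$. The two equations give

$$D(\tau)=(1-P_N)U(\tau)+\int_0^\tau P_NJ\big(D+2UD-D^2\big)\,d\tau'.$$

By Dini's theorem, $\varepsilon_N:=\sup_{|\tau|\le|t|}\|(1-P_N)U(\tau)\|_{H^\sigma}\to0$. The space $H^\sigma(\mathbb T)$ is an algebra and the symbol of $P_NJ$ is bounded by $1$. So, as long as $\|D\|_{H^\sigma}\le1$, Gronwall's inequality gives $\|D(\tau)\|_{H^\sigma}\le\varepsilon_Ne^{L|t|}$ with $L$ independent of $N$. For large $N$ this is less than $1$, so by continuity the bound holds for all $|\tau|\le|t|$. This proves (10).

Since $E(P_Nu)$ increases to $E(u)$, we also have $\mathbf 1_{B_R}(P_Nu)\to\mathbf 1_{B_R}(u)$ for every $u$. Recall that $\mu^N=(P_N)_*\mu_s$. Dominated convergence in the two outer terms of (9) now yields

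$$\Big|\int F\,d(\Phi_t)_*\mu_{s,R}\Big|\le K^{1/p}\,\|F\|_{L^q(\mu_{s,R})}.$$

By Hahn–Banach and $L^q$–$L^p$ duality, there is a function $f_{t,R}$ with $\|f_{t,R}\|_{L^p(\mu_{s,R})}\le K^{1/p}$ such that

$$\int F\,d(\Phi_t)_*\mu_{s,R}=\int Ff_{t,R}\,d\mu_{s,R}$$

for all bounded continuous $F$. Such functions determine finite signed Borel measures on a metric space. Hence $(\Phi_t)_*\mu_{s,R}=f_{t,R}\,\mu_{s,R}$, which proves the quantitative statement.

Finally, let $\Gamma\subset H^\sigma_0$ be a Borel set. If $\mu_s(\Gamma)=0$, then $\mu_s(B_R\cap\Phi_t^{-1}\Gamma)=0$ for every $R$, and so $\mu_s(\Phi_t^{-1}\Gamma)=0$. Conversely, if $\Phi_t^{-1}\Gamma$ is null, the same implication at time $-t$ shows that $\Gamma=\Phi_{-t}^{-1}(\Phi_t^{-1}\Gamma)$ is null. Thus $(\Phi_t)_*\mu_s$ and $\mu_s$ are mutually absolutely continuous. ∎
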